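\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newcommand{\D}{{\rm D}}
\newcommand{\trm}{\operatorname{Trace}_m}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tan}{\operatorname{Tan}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Characterizing Area Blow-up]{Characterizing Area Blow-up in Minimal\\ or Bounded Mean Curvature Varieties}
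\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a sequence of $m$-dimensional varieties with mean curvature at most $h$ and with locally bounded boundary measures. White proved that the set where their areas blow up obeys the pointwise maximum principle for such varieties. We prove that it obeys a strictly stronger, nonlocal maximum principle, in which gradients are replaced by more general vectorfields. In Euclidean domains the new principle characterizes blow-up sets, in every dimension and codimension. For $m\ge2$ we also characterize the blow-up sets of smooth submanifolds. In particular, the support of any stationary $m$-varifold is a limit of smooth immersed submanifolds whose mean curvatures tend uniformly to $0$ and whose boundaries leave every compact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is an $n$-dimensional Riemannian manifold, $1\le m<n$, and $0\le h<\infty$. As in \cite{W16}, $|M|$ and $|\partial M|$ denote the area measure and the boundary measure of an $m$-dimensional submanifold $M$, or of a varifold of locally bounded first variation, and $H$ denotes the mean curvature vector. The letter $S$ stands for an unoriented $m$-plane. We write $\Div_SX$ for the trace of $\D X$ on $S$, and $S^\perp v$ for the component of $v$ normal to $S$. Convergence of sets is in the sense of Kuratowski.

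Let $M_i$ be a sequence of $m$-dimensional varieties such that
\begin{equation}\label{hyp}
 \limsup_{i\to\infty}\Big(|\partial M_i|(K)+\int_K(|H|-h)^+\,d|M_i|\Big)<\infty
\end{equation}
for every compact $K\subset\Omega$. The quantities attached to $M_i$ may be computed in a metric $g_i$, provided the $g_i$ converge in ${\rm C}^1$ to the metric of $\Omega$. The {\em area blow-up set} of the sequence is
\[
 Z=\{x\in\Omega:\ \limsup_i|M_i|(\BB(x,r))=\infty\text{ for all }r>0\}.
\]
The main theorem of White's paper \cite[Theorem 2.6]{W16} says that $Z$ is an {\em $(m,h)$ set}. This means that
\[
 \trm(\D^2f(p))\le h\,|\D f(p)|
\]
whenever $f$ is ${\rm C}^2$ and $f|Z$ has a local maximum at $p$, where $\trm$ is the sum of the $m$ lowest eigenvalues.

De Philippis, De Rosa, and Hirsch \cite{DDH} extended White's theorem to anisotropic integrands in codimension one. Santilli \cite{Sa} and Maggi and Santilli \cite{MS} studied the curvature properties of $(m,h)$ sets, and Colding and Minicozzi \cite{CM} proved volume bounds for minimal varieties confined near a plane. To our knowledge, the question of which sets actually occur as blow-up sets has not been answered. Here we strengthen the conclusion of White's theorem, and we show that in Euclidean domains it cannot be strengthened further.

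\begin{definition}\label{balanced}
A closed set $Z\subset\Omega$ is a {\em balanced $(m,h)$ set} if it has the following property. Let $f$ be a ${\rm C}^2$ function such that $Z\cap\{f\ge0\}$ is compact and nonempty. Let $X$ be a ${\rm C}^1$ vectorfield, defined near that set, that coincides with $\nabla f$ near $Z\cap\{f=0\}$. Then
\begin{equation}\label{test}
 \Div_SX(p)\le h\,|X(p)|
\end{equation}
for some $p\in Z\cap\{f\ge0\}$ and some $m$-plane $S$ at $p$. We say that $Z$ is a {\em normally balanced $(m,h)$ set} if the same is true with $h\,|S^\perp X(p)|$ on the right side of \eqref{test}.
\end{definition}

Normally balanced sets are balanced, and the two notions agree when $h=0$. White's condition is the special case in which $Z\cap\{f\ge0\}$ is a single point and $X=\nabla f$; see \cite[Lemma 2.4]{W16}. Thus balanced $(m,h)$ sets are $(m,h)$ sets.

\begin{theorem}[Maximum Principle, \S\ref{blowup-section}]\label{A}
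If \eqref{hyp} holds, then $Z$ is a balanced $(m,h)$ set. If the $M_i$ are smooth immersed submanifolds, then $Z$ is normally balanced.
\end{theorem}

This is a strict improvement for all $m$ and $n$. In Section~\ref{example-section} we exhibit a polyhedral $(m,0)$ set that is not a balanced $(m,h)$ set for any $h$. We also show there that no local condition can characterize blow-up sets.

Both assertions of Theorem~\ref{A} have converses.

\begin{theorem}[Converse for Varifolds, \S\ref{varifold-section}]\label{B}
Let $Z$ be a balanced $(m,h)$ subset of an open set $\Omega\subset\RR^n$. Then $Z$ is the area blow-up set of a sequence of varifolds $M_i$ without generalized boundary such that, in the Euclidean metric, $\int_K(|H|-h)^+\,d|M_i|\to0$ for every compact $K\subset\Omega$.
\end{theorem}

The varifolds in Theorem~\ref{B} are diffuse. Most of the paper is devoted to producing actual submanifolds.

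\begin{theorem}[Converse for Smooth Submanifolds, \S\ref{smooth-section} and \S\ref{embedded-section}]\label{C}
Let $m\ge2$, and let $Z$ be a normally balanced $(m,h)$ subset of an open set $\Omega\subset\RR^n$. There are smooth, compact, immersed $m$-manifolds $M_i$ in $\RR^n$ such that:
\begin{enumerate}[\upshape(1)]
\item in $\Omega$, the $M_i$ converge as sets to $Z$, and their area blow-up set is $Z$;
\item each compact $K\subset\Omega$ is disjoint from $\partial M_i$ for all large $i$;
\item if $h>0$, then $|H|\le h$ on $M_i$, and if $h=0$, then $\max_{M_i}|H|\to0$.
\end{enumerate}
The $M_i$ can be taken to be embedded if {\upshape(2)} is weakened to $|\partial M_i|(K)\to0$; no weakening is needed if $n>2m$. If $h=0$, the embedded $M_i$ are minimal with respect to smooth metrics $g_i$ that converge in ${\rm C}^1$ to the Euclidean metric.
\end{theorem}

So for $h>0$ and $m\ge2$, the blow-up sets of smooth embedded Euclidean submanifolds with $|H|\le h$ and locally bounded boundary measures are exactly the normally balanced $(m,h)$ sets. For $h=0$ we obtain:

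\begin{corollary}
Let $m\ge2$. For a relatively closed subset $Z$ of an open set $\Omega\subset\RR^n$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $Z$ is a balanced $(m,0)$ set.
\item $Z$ is the blow-up set of a sequence of varifolds satisfying \eqref{hyp} with $h=0$.
\item $Z$ is the blow-up set of a sequence of smooth, embedded, $g_i$-minimal submanifolds whose boundary measures tend locally to $0$, where $g_i$ tends in ${\rm C}^1$ to the Euclidean metric.
\end{enumerate}
\end{corollary}

Theorem~\ref{C} is false for $m=1$: three rays meeting at equal angles are not a limit of curves whose curvatures tend to $0$ and whose endpoints go to infinity. Two questions are left open. The converses are proved only in Euclidean domains. And when $h=0$, we do not know whether the smooth $M_i$ can be made exactly minimal for the Euclidean metric itself.

The submanifolds of Theorem~\ref{C} are assembled from pieces that end in small half-catenoids. Matching up the half-catenoids is a linear problem. If it had no positive solution, the Hahn--Banach theorem would give a function on the space of half-catenoids. We show that, as their size tends to $0$, such a function gives a vectorfield of a kind that a normally balanced set cannot carry.

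Several ingredients are borrowed. The proof of Theorem~\ref{A} adapts White's first variation argument \cite{W10,W16}. The use of Hahn--Banach to produce cycles follows Sullivan \cite{Su}, and passing from solutions of matching equations to manifolds is familiar from branched surfaces \cite{FO}. Replacing the poles of a Green's function by catenoids is the basic device of doubling constructions; see \cite{Kap}.

Readers interested only in general varifolds may skip Sections~\ref{neck-section}--\ref{embedded-section}.

\section{Area Blowup}\label{blowup-section}

To treat both parts of Definition~\ref{balanced} at once, we let $|v|_S$ mean $|v|$ in the balanced case and $|S^\perp v|$ in the normally balanced case. The following theorem contains Theorem~\ref{A}.

\begin{theorem}\label{main}
Let $g_i$ be ${\rm C}^1$ metrics on a smooth manifold $\Omega$ that converge in ${\rm C}^1$ to a metric $g$, and let $h_i\to h$. Let $M_i$ be $m$-varifolds such that, with respect to $g_i$,
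\[
 \limsup_{i}\Big(|\partial M_i|(K)+\int_K(|H|-h_i)^+\,d|M_i|\Big)<\infty
\]
for every compact $K$. Then the area blow-up set $Z$ is a balanced $(m,h)$ subset of $(\Omega,g)$. If $H(x)\perp S$ for $M_i$-almost every $(x,S)$, then $Z$ is normally balanced.
\end{theorem}

The last hypothesis holds for smooth submanifolds, and also for integral varifolds in Euclidean domains \cite[\S5.8]{Br}.

\begin{proof}
Suppose that $f$ and $X$ are as in Definition~\ref{balanced}, but that $\Div_SX>h|X|_S$ for all $S$ at all points of $Z_0=Z\cap\{f\ge0\}$. Choose $c>0$ and a precompact open set $G\supset Z_0$ so that
\[
 \Div_SX\ge h|X|_S+2c\ \text{ on }\overline G,\qquad X=\nabla f\ \text{ on }G\cap\{f\le0\}.
\]
Choose $\delta>0$ so that $f<-\delta$ on $Z\cap\partial G$. Then $Z\cap G\cap\{f\ge-\delta\}$ is compact. Let $\chi\ge0$ be a smooth function, compactly supported in $G$, that equals $1$ near this set. The compact set
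\[
 K=\spt(\D\chi)\cap\{f\ge-\delta\}
\]
is disjoint from $Z$, so $|M_i|(K)=O(1)$.

Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,-\delta]$ and $\psi=1$ on $[0,\infty)$. Define $X_i$ by $g_i(X_i,\cdot)=g(X,\cdot)$, and put $Y_i=\chi\,\psi(f)X_i$. From now on we compute with $g_i$. The $X_i$ converge to $X$ in ${\rm C}^1$, and $X_i=\nabla f$ wherever $\chi\,\psi'(f)\ne0$. Hence, for large $i$,
\begin{align*}
 \Div_SY_i&=\chi\,\psi(f)\Div_SX_i+\chi\,\psi'(f)\,|\nabla_Sf|^2+\psi(f)\,\nabla_S\chi\cdot X_i\\
 &\ge h_i|Y_i|_S+c\,\chi\,\psi(f)-C\,1_K,
\end{align*}
where $C$ is independent of $i$. On the other hand, the first variation formula gives
\[
 \int\Div_SY_i\,dM_i\le h_i\int|Y_i|_S\,dM_i+O(1).
\]
Thus $\int\chi\,\psi(f)\,d|M_i|=O(1)$. This is impossible, because the continuous function $\chi\,\psi(f)$ equals $1$ on the nonempty subset $Z_0$ of $Z$.
\end{proof}

Taking $M_i=iV$, as in \cite[Corollary 2.8]{W16}, gives:

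\begin{corollary}\label{support}
If a varifold $V$ has $|H|\le h$ and no generalized boundary, then its support is a balanced $(m,h)$ set.
\end{corollary}

\section{Expanding Vectorfields}

From now on, $\Omega$ is an open subset of $\RR^n$. We write $N(A,r)$ for the open $r$-neighborhood of $A$ in $\RR^n$, and {\em motion} means an isometry of $\RR^n$.

The first lemma is a version of the classical passage from a continuity principle to convexity of the distance function. Compare \cite{HL} and \cite[\S11]{W16}.

\begin{lemma}\label{distance}
Let $A\subset\RR^n$ be compact and nonempty, let $d=\dist(\cdot,A)$, let $U$ be open, and let $k\ge0$. Suppose that every smooth closed $m$-disk $D\subset U$ with $|H|\le k$ and $\partial D\cap A=\emptyset$ is disjoint from $A$. Let $C$ be a compact set disjoint from $A$ such that, for each $x\in C$, the points of $A$ nearest to $x$ lie in $U$.

If $\lambda$ is large, then every sufficiently fine mollification $u$ of $e^{-\lambda d}$ satisfies
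\[
 \trm(\D^2u)\ge k\lambda u\ge k\,|\D u|\quad\text{on }C.
\]
In particular, $\trm(\D^2u)>h\,|\D u|$ on $C$ if $h<k$.
\end{lemma}

\begin{proof}
The hypotheses on $C$ also hold for some compact neighborhood $C'$ of $C$. There $d$ is semiconcave, with $\D^2d\le 1/a$, where $a=\min_{C'}d$. By Alexandrov's theorem, $d$ is twice differentiable at almost every $x\in C'$, and $\nu=\nabla d(x)$ is a unit vector in the kernel of $\D^2d(x)$. Fix such an $x$, and let $p$ be its nearest point in $A$.

We claim that $-\D^2d(x)$ has trace at least $k$ on every $m$-plane $S\perp\nu$. If not, there is a quadratic form $Q$ on $S$ of trace $k$ such that $Q+\D^2d(x)|_S$ is positive definite. By the Cauchy--Kovalevskaya theorem, there is a graph
\[
 D=\{x+y+\phi(y)\nu:\ y\in S,\ |y|\le\eps\}
\]
of constant mean curvature $k$ with $\phi(y)=\frac12Q(y,y)+O(|y|^3)$. If $\eps$ is small, then $d>d(x)$ on $\partial D$. The translate $D+(p-x)$ then lies in $U$, contains $p$, and has boundary disjoint from $A$. This contradicts the hypothesis and proves the claim.

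At $x$ we have
\[
 \D^2e^{-\lambda d}=\lambda e^{-\lambda d}\,(-\D^2d+\lambda\,\nu\otimes\nu).
\]
If $\lambda\ge k+m/a$, it follows that this form has trace at least $k\lambda e^{-\lambda d}$ on every $m$-plane. Since $e^{-\lambda d}$ is locally semiconvex off $A$, the singular part of its Hessian there is nonnegative. Therefore the inequality survives mollification, as does the inequality $|\D e^{-\lambda d}|\le\lambda e^{-\lambda d}$.
\end{proof}

\begin{proposition}\label{vanishing}
Let $Z$ be a balanced or normally balanced $(m,h)$ subset of $\Omega$, and let $K$ be a compact set with $\overline{N(K,s)}\subset\Omega$. Suppose that $k>h$ or that $k=h=0$. Let $X$ be a smooth vectorfield on $N(Z,s)$ that vanishes outside $K$ and satisfies
\begin{equation}\label{expanding}
 \Div_SX\ge k\,|X|_S
\end{equation}
at every point and for every $S$. Then $X\equiv0$.
\end{proposition}

\begin{proof}
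Suppose not. After translating $Z$ and $\Omega$ by a vector of length less than $s$, we may assume that $X\ne0$ at some point of $Z$. For some $r>0$, $X$ is defined on $U=N(Z,10r)$, and $\overline{N(K,10r)}\subset\Omega$. Let $A$ be the closure of $\{x\in U:X(x)\ne0\}$, and let $d=\dist(\cdot,A)$.

Let $e$ be the symmetric part of $\D X$, and let $A'$ be its support in $U$. The function $S\mapsto\Div_SX(x)$ is real analytic, and since $m<n$ it vanishes identically only if $e(x)=0$. So by \eqref{expanding},
\begin{equation}\label{dense}
 \text{if $e(x)\ne0$, then $\Div_SX(x)>h\,|X(x)|_S$ for a dense set of $S$.}
\end{equation}
On $U\setminus A'$ the field $X$ is locally a Killing field, so $U\cap\partial A\subset A'$. If $k>0$, then \eqref{expanding} shows that $U\cap A=A'$.

We check the hypothesis of Lemma~\ref{distance} with the constant $k'=(h+k)/2$. Let $D\subset U$ be a disk with $|H|\le k'$ and $\partial D\cap A=\emptyset$. Then
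\[
 \int_D\Div_DX=-\int_DH\cdot X\le k'\int_D|X|_{\Tan D},
\]
which together with \eqref{expanding} forces $\Div_DX\equiv0$. The same holds for the images of $D$ under motions near the identity. Hence $e=0$ near $D$, by \eqref{dense}. Thus $X$ is a Killing field near $D$. It vanishes near $\partial D$, hence near $D$, and so $D\cap A=\emptyset$.

Apply the lemma with $C=Z\cap\{r\le d\le4r\}$. Take the mollification radius less than $r$, and so small that $f=u-e^{-3\lambda r}$ satisfies
\begin{equation}\label{signs}
 \inf_{\{d\le2r\}}f>0>\sup_{\{d\ge4r\}}f.
\end{equation}
If $k=0$, add to $f$ a small positive multiple of a bounded smooth function that equals $|x|^2$ on $N(K,10r)$, preserving \eqref{signs}.

Call a vectorfield $W$ {\em strict} at a point if $\Div_SW>h|W|_S$ there for all $S$. Then $\nabla f$ is strict on $C$. If $k=0$, it is also strict at each $x$ with $\overline\BB(x,r)\subset A$, since $u$ is constant near such a point. In either case,
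\begin{equation}\label{either}
 \text{if $x\in Z\cap\{d\le4r\}$ and $\nabla f$ is not strict at $x$, then $\overline\BB(x,r)$ meets $A'$.}
\end{equation}

Let $\rho\ge0$ be a continuous, compactly supported function on the group of motions. Choose it positive at all translations of length at most $r$, and supported in the motions that move each point of $N(K,10r)$ by less than $2r$. Near $Z\cap\{d\le4r\}$, define
\[
 \tilde X(x)=\int\rho(\gamma)\,(\D\gamma)^{-1}X(\gamma x)\,d\gamma,
\]
where $d\gamma$ is Haar measure. Then $\Div_S\tilde X\ge h|\tilde X|_S$, and $\tilde X=0$ where $d\ge2r$. By \eqref{dense}, $\tilde X$ is strict at $x$ whenever $\overline\BB(x,r)$ meets $A'$. By \eqref{either} and compactness, $\nabla f+t\tilde X$ is strict on all of $Z\cap\{d\le4r\}$ when $t$ is large. In view of \eqref{signs}, this vectorfield and the function $f$ violate Definition~\ref{balanced}.
\end{proof}

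\section{The Converse for Varifolds}\label{varifold-section}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix a compact set $K$ and $s>0$ with $\overline{N(K,2s)}\subset\Omega$. Let $k>h$ if $h>0$, and let $k=0$ if $h=0$. Let $\rho\ge0$ be a radial mollifier supported in $\BB(0,s)$. For a triple $a=(x,S,v)$ with $x\in N(Z,s)$ and $|v|\le k$, let $V_a$ be the varifold with weight $\rho(y-x)\,dy$ and constant tangent plane $S$, and let
\[
 F_a(y)=-\nabla_S\rho(y-x)+\rho(y-x)\,v.
\]
Let $\CC\subset L^2(K;\RR^n)$ be the convex cone generated by the restrictions of the $F_a$.

Suppose that $X\in L^2(K;\RR^n)$ has nonnegative inner product with every element of $\CC$. Extend $X$ by zero. Since
\[
 \int F_a\cdot X=\Div_S(\rho*X)(x)+v\cdot(\rho*X)(x),
\]
Proposition~\ref{vanishing} shows that $\rho*X=0$ on $N(Z,s)$. So $X$ is orthogonal to $\CC$. By the Hahn--Banach theorem, $-\CC$ lies in the closure of $\CC$.

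Choose a finite sum $V=\sum c_aV_a$, with $c_a>0$, that has mass at least $1/s$ in $\BB(z,2s)$ for every $z\in Z\cap K$. By the preceding paragraph, we can add finitely many terms so that $\int_K|\sum c_aF_a|<s$. The varifold $V$ has no generalized boundary, because $\nabla\rho=0$ wherever $\rho=0$. Its mean curvature is given by
\[
 H\,|V|=\sum c_av_a\,|V_a|-\sum c_aF_a\,dy.
\]
Hence $\int_K(|H|-k)^+\,d|V|<s$. Also, $V$ is supported in $N(Z,2s)$.

Now let $K$ exhaust $\Omega$, let $s\to0$, and let $k\to h$. If $h>0$, dilate each $V$ by the factor $k/h$, which tends to $1$. The resulting sequence has the required properties.
\end{proof}

\section{Catenoidal Necks}\label{neck-section}

In Sections~\ref{neck-section}--\ref{embedded-section}, $m\ge2$ and $k>0$ are fixed. A {\em surface} is a smooth immersion in $\RR^n$ of a compact $m$-manifold, possibly disconnected or with boundary. It is {\em admissible} if $|H|<k$ everywhere.

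Let $\Theta$ be the manifold of triples $\theta=(x,S,w)$, where $x\in\RR^n$ and $w$ is a unit vector normal to $S$. We call $x$ the center of $\theta$, and we put $\bar\theta=(x,S,-w)$. The motions act transitively on $\Theta$, with compact stabilizers. For $\tau>0$, the set
\[
 \{x+y+\kappa_\tau(|y|)\,w:\ y\in S,\ |y|\ge\tau\},\qquad
 \kappa_\tau(r)=-\int_\tau^r\frac{dt}{\sqrt{(t/\tau)^{2m-2}-1}},
\]
is half of an $m$-dimensional catenoid, cut along its waist. A boundary component of a surface is a {\em neck of type $(\theta,\tau)$} if a neighborhood of it is mapped diffeomorphically onto a neighborhood of the waist in this half-catenoid. Necks of types $(\theta,\tau)$ and $(\bar\theta,\tau)$ fit together smoothly.

Let $c_m$ be the area of the unit sphere in $\RR^m$, and define $\Gamma$ by $\Gamma'(r)=-r^{1-m}$ and $\Gamma(1)=0$. We always write
\[
 \sigma=\tau^{(m-1)/m}.
\]
As $\tau\to0$, we have $\kappa_\tau(\sigma)=o(\sigma)$, and
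\begin{equation}\label{catenoid-limit}
 \sigma^{-2}\big(\kappa_\tau(\sigma r)-\kappa_\tau(\sigma)\big)\to\Gamma(r)
\end{equation}
smoothly on compact subsets of $(0,\infty)$. We will also use the following observation. If $u$ is an $\RR^n$-valued function on a domain in $S$ with bounded first and second derivatives, then
\begin{equation}\label{zoom}
 y\mapsto p+\sigma y+\sigma^2u(y)\quad\text{has}\quad H=S^\perp\Delta u+O(\sigma).
\end{equation}

\begin{lemma}\label{surgery}
Fix $\Lambda,b,\eps>0$ and $a\in\{0,1\}$. Consider a map
\[
 \iota(y)=p+\sigma y+\sigma^2\big(a\,\Gamma(|y|)\,w+R(y)\big),\qquad y\in S,\ |y|\le b,
\]
where $(p,S,w)\in\Theta$, $\|R\|_{{\rm C}^2}\le\Lambda$, and the $S$-component of $\D R(0)$ has norm at most $\Lambda\sigma$. If $\tau$ is small, then $\iota$ can be modified in $\{|y|\le b/2\}$ to give a surface with $|H|\le\sup|\Delta R|+\eps$ such that:
\begin{enumerate}[\upshape(1)]
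\item if $a=0$, the surface is flat near $\iota(0)$, with the same tangent plane there;
\item if $a=1$, the pole is replaced by a neck of type $(\theta,\tau)$, with $\theta=(p,S,w)+o(1)$.
\end{enumerate}
The new surface is a graph over a plane, and its point with parameter $y$ is $p+\sigma y+o(\sigma)$. The estimates are uniform for fixed $\Lambda$, $b$, and $\eps$.
\end{lemma}

\begin{proof}
Let $R_1$ be the first order Taylor polynomial of $R$ at $0$. By taking a slowly varying function of $\log r$, we get $\delta>0$ and a cutoff $\eta(r)\in[0,1]$, equal to $0$ for $r\le\delta$ and to $1$ for $r\ge b/2$, with $r|\eta'|+r^2|\eta''|$ as small as we please. Replace $R$ by $\tilde R=R_1+\eta(|y|)(R-R_1)$. We can choose $\eta$, depending only on $\Lambda$, $b$, and $\eps$, so that $|\Delta\tilde R-\eta\Delta R|\le\eps/2$. By \eqref{zoom}, this settles the case $a=0$.

Let $a=1$. On $\{|y|\le\delta\}$ the map is now
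\[
 p+\sigma^2R(0)+\sigma Ty+\sigma^2\Gamma(|y|)w,\qquad T=I+\sigma\,\D R(0).
\]
Since $T^*T=I+O(\sigma^2)$, we have $T=J+O(\sigma^2)$, where $J$ is a linear isometry from $S$ onto a plane $S'$. Choose a unit vector $w'=w+O(\sigma)$ normal to $S'$, and put $x=p+\sigma^2R(0)-\kappa_\tau(\sigma)w'$. By \eqref{catenoid-limit}, on $\{\delta/2\le|y|\le\delta\}$ our map differs by $o(\sigma^2)$ in ${\rm C}^2$ from the half-catenoid
\[
 y\mapsto x+\sigma Jy+\kappa_\tau(\sigma|y|)\,w'.
\]
Interpolate between the two maps on that annulus, and use the half-catenoid for $\tau/\sigma\le|y|\le\delta/2$. Since $\Gamma(|y|)$ is harmonic, \eqref{zoom} gives the bound on $H$. The remaining assertions are clear from the formulas; the surface is a graph over $S'$.
\end{proof}

Applying (1) in rescaled normal coordinates shows that an admissible surface can be {\em flattened} near any interior point. The point and its tangent plane are kept, and the surface remains admissible.

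Fix a smooth function $G$ on $(0,\infty)$ that equals $\Gamma$ on $(0,1/2]$ and vanishes on $[1,\infty)$. For $L\ge2$, let $G_L(r)=L^{2-m}G(r/L)$. Then $G_L-\Gamma$ is constant on $(0,L/2]$, and on $\RR^m\setminus\{0\}$,
\begin{equation}\label{green}
 \Delta G_L(|y|)=c_mL^{-m}\varphi(|y|/L),
\end{equation}
where $\varphi$ is smooth and supported in $[1/2,1]$. By the divergence theorem, $\int\varphi(|y|)\,dy=1$.

\begin{corollary}\label{insertion}
There are a constant $L_0$ and numbers $a_\tau\to0$ with the following property. For small $\tau$ and any $(z,S,w)\in\Theta$, the flat disk of radius $2L_0\sigma$ about $z$ in $z+S$ can be replaced by an admissible surface that agrees with it near its edge and has a neck of type $((z+a_\tau w,S,w),\tau)$.
\end{corollary}

\begin{proof}
Choose $L_0$ so that the right side of \eqref{green} is less than $k/2$ in absolute value. Apply Lemma~\ref{surgery} with $b=1$ to $z+\sigma y+\sigma^2G_{L_0}(|y|)w$. Here $R$ is constant, so we can take $J=I$ and $w'=w$.
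\end{proof}

\begin{definition}
A {\em load} on a surface $\Sigma$ is a finite list of pairs $(f_j,w_j)$. Here $f_j\ge0$ is a continuous function compactly supported in the interior of $\Sigma$, and $w_j$ is a continuous unit normal field defined near $\spt f_j$. The {\em resultant} of the load is $F=\sum f_jw_j$. Its {\em measure} is the measure $\mu$ on $\Theta$ given by
\[
 \int\phi\,d\mu=\sum_j\int_\Sigma f_j\,\phi(x,\Tan_x\Sigma,w_j)\,dA.
\]
\end{definition}

Using local frames and a partition of unity, we see that every continuous normal field $F$ compactly supported in the interior is the resultant of a load supported in $\spt F$, with $\mu(\Theta)\le n\int|F|$.

\begin{proposition}\label{perforation}
Let $\Sigma$ be a surface with a load such that $|H+F|<k$. For all small $\tau$, there is an admissible surface $\Sigma_\tau$ such that:
\begin{enumerate}[\upshape(1)]
\item $\Sigma_\tau$ lies within distance $o(1)$ of $\Sigma$, and it coincides with $\Sigma$ outside an $o(1)$-neighborhood of the support of the load;
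\item $\partial\Sigma_\tau$ consists of $\partial\Sigma$ and finitely many necks $(\theta,\tau)$, $\theta\in Q_\tau$;
\item $c_m\tau^{m-1}\sum_{\theta\in Q_\tau}\delta_\theta$ converges weakly to $\mu$ as $\tau\to0$.
\end{enumerate}
\end{proposition}

We say that $\Sigma_\tau$ is obtained by {\em perforating} $\Sigma$.

\begin{proof}
Fix a large number $\ell$ and put $L=\ell^2$. Distances in this proof are intrinsic to $\Sigma$. Using a maximal $2\ell\sigma$-separated set, partition a neighborhood of the support of the load into cells of diameter at most $4\ell\sigma$, each containing a ball of radius $\ell\sigma$. In each cell $P$ and for each $j$, mark
\[
 \Big\lfloor c_m^{-1}\sigma^{-m}\int_Pf_j\,dA\Big\rfloor
\]
points $z$, and give them the vectors $w_z=w_j(z)$. The number of marked points in a cell is bounded independently of $\sigma$. So we can keep all the marked points at mutual distances at least $2b\sigma$, with $b\in(0,1)$ independent of $\sigma$.

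The sum below is a Riemann sum for the average of $F$ against $\varphi$ at scale $L\sigma$. Its mesh relative to that scale is $O(\ell/L)$, and rounding down contributes $O(\ell^{-m})$. Thus
\begin{equation}\label{riemann}
 \sum_zc_mL^{-m}\varphi\Big(\frac{\dist(x,z)}{L\sigma}\Big)w_z=F(x)+O(1/\ell)+o(1),
\end{equation}
uniformly in $x$. Here $o(1)$ refers to $\tau\to0$ with $\ell$ fixed.

Replace the immersion $\iota$ of $\Sigma$ by
\[
 \iota+\sigma^2\sum_zG_L\big(\dist(\cdot,z)/\sigma\big)\,w_z .
\]
In the coordinates $y\mapsto\exp_x(\sigma y)$ about a point $x$, this has the form \eqref{zoom} with
\[
 u(y)=\tfrac12\,{\rm II}_x(y,y)+\sum_zG_L(|y-y_z|)\,w_z+o(1).
\]
Here ${\rm II}$ is the second fundamental form, $y_z$ is the coordinate of $z$, and the error tends to $0$ in ${\rm C}^2$ on bounded sets at a fixed distance from the $y_z$. By \eqref{green} and \eqref{riemann}, at distance at least $b\sigma/2$ from the marked points the new mean curvature is
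\begin{equation}\label{newH}
 H+F+O(1/\ell)+o(1).
\end{equation}

Now take $x$ to be a marked point $z$. On $\{|y|\le b\}$ the new map has the form in Lemma~\ref{surgery}, with $a=1$, $w=w_z$, and $\Lambda$ independent of $\sigma$. The condition on $\D R(0)$ holds because every other vector $w_{z'}$ that occurs is normal to $\Sigma$ at a point within distance $O(\sigma)$ of $z$. Moreover, $\Delta R$ is given by \eqref{newH}. So if $\ell$ is large and $\eps$ and $\tau$ are small, applying the lemma at each marked point gives an admissible surface.

Since $\sigma^m=\tau^{m-1}$, assertion (3) holds up to an error of total mass $O(\ell^{-m})$. To finish, let $\ell$ tend to infinity sufficiently slowly as $\tau\to0$.
\end{proof}

\begin{remark}\label{double}
Suppose that a surface $D$ has a unit normal field near $\partial D$. Then two copies of $D$ can be joined by a small fold in the direction of that field. The result is a closed surface that coincides with the two copies outside an arbitrarily small neighborhood of $\partial D$.
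\end{remark}

\section{Recovering a Vectorfield}

\begin{proposition}\label{recover}
Let $U\subset\RR^n$ be open. Let $Y$ be a smooth function on the triples $\theta$ centered in $U$ such that $Y(\bar\theta)=-Y(\theta)$. Suppose that $\int Y\,d\mu\ge0$ for every closed surface in $U$ and every load on it with $|H+F|<k$. Then
\[
 Y(x,S,w)=X(x)\cdot w,
\]
where $X$ is a smooth vectorfield on $U$ with $\Div_SX\ge k\,|S^\perp X|$ for all $S$.
\end{proposition}

\begin{proof}
{\bf Step 1}: $Y$ is linear in $w$. Fix $(x,S)$, and suppose that $\sum a_jw_j=0$, where $a_j\ge0$ and the $w_j$ are unit normals to $S$. Take a closed surface in $U$ that contains a flat disk about $x$ in $x+S$, together with a load whose resultant is $-H$. If $\phi\ge0$ is supported in the disk and $t>0$, adding the pairs $(ta_j\phi,w_j)$ does not change the resultant. Letting $t\to\infty$ and then concentrating $\phi$ at $x$ gives $\sum a_jY(x,S,w_j)\ge0$. Since $Y$ is odd, equality holds. It follows that
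\[
 Y(x,S,w)=\YY(x,S)\cdot w
\]
for a smooth function $\YY(x,S)\in S^\perp$. Taking $F=v-H$, where $v$ is any continuous normal field with $|v|<k$, we get
\begin{equation}\label{closed}
 -\int_\Sigma H\cdot\YY(x,\Tan_x\Sigma)\,dA\ge k\int_\Sigma|\YY(x,\Tan_x\Sigma)|\,dA
\end{equation}
for every closed surface $\Sigma$ in $U$.

{\bf Step 2}: $\YY(x,S)=S^\perp X(x)$ for some vector $X(x)$. Fix $x$ and write $\YY(S)$ for $\YY(x,S)$. Let $\Sigma$ be any closed surface in $\RR^n$, and apply \eqref{closed} to $x+t\Sigma$. Letting $t$ tend to $0$ through positive and through negative values gives
\begin{equation}\label{null}
 \int_\Sigma H\cdot\YY(\Tan\Sigma)\,dA=0.
\end{equation}

Suppose first that $n=m+1$, and put $y(\nu)=\YY(\nu^\perp)\cdot\nu$ for $\nu$ in the unit sphere. Apply \eqref{null} to the convex hypersurface with support function $1+t\psi$, for small $t$. Its principal radii are the eigenvalues of $I+t(\nabla^2\psi+\psi I)$. Under the Gauss map, $|H|\,dA$ becomes their $(m-1)$st elementary symmetric function times $d\nu$. Differentiating at $t=0$ gives
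\[
 (m-1)\int(\Delta\psi+m\psi)\,y\,d\nu=0
\]
for all smooth $\psi$. As $m\ge2$, we conclude that $\Delta y+my=0$. So $y$ is linear, as required.

Now suppose that $n\ge m+2$. Fix a unit vector $w$ and subspaces $S_0\subset W\subset w^\perp$ of dimensions $m$ and $m+1$. Let $\mathcal K\subset W$ be a catenoid with axis normal to $S_0$. By Remark~\ref{double}, any compact part of $\mathcal K$ is part of a closed surface. Deform that part by $t\psi w$, with $\psi$ compactly supported in it. Its mean curvature becomes $t(\Delta_{\mathcal K}\psi)w+O(t^2)$. So \eqref{null} gives
\[
 \int_{\mathcal K}(\Delta_{\mathcal K}\psi)\;\YY(\Tan\mathcal K)\cdot w\,dA=0.
\]
Thus $\YY(\Tan\mathcal K)\cdot w$ is harmonic on $\mathcal K$. It tends to $\YY(S_0)\cdot w$ at both ends, so it is constant by the maximum principle. Every hyperplane of $W$ other than $S_0$ is a tangent plane of $\mathcal K$. Hence $\YY(S)\cdot w$ is the same for all $S\subset W$.

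Any two $m$-planes in $w^\perp$ are joined by a chain in which consecutive planes lie in such a $W$. Therefore, for $w\perp S$, the number $\YY(S)\cdot w$ depends only on $w$. Extended homogeneously, this function of $w$ is linear on each $S^\perp$. Since $n-m\ge2$, it is linear on every $2$-plane, and so it is linear.

{\bf Step 3}. The vectorfield $X$ is smooth because $\YY$ is. Inequality \eqref{closed} now reads $\int_\Sigma\Div_\Sigma X\ge k\int_\Sigma|X^\perp|$. Apply it to ellipsoids collapsing onto a small flat disk in $x+S$, and then shrink the disk to $x$.
\end{proof}

\section{The Converse for Smooth Submanifolds}\label{smooth-section}

\begin{theorem}\label{existence}
Let $Z$ be a normally balanced $(m,h)$ subset of $\Omega$, where $m\ge2$, and let $k>h$. Let $K$ be a compact set with $\overline{N(K,2s)}\subset\Omega$. Then there is an admissible surface $M\subset N(Z,s)$ such that $\partial M\cap K=\emptyset$ and $Z\cap K\subset N(M,s)$.
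\end{theorem}

\begin{proof}
Let $B$ be an open ball containing $\overline{N(K,2s)}$, and let $U=N(Z,s)\cap B$. We consider only necks $(\theta,\tau)$ whose center $x$ satisfies $\overline\BB(x,\tau)\subset U$. A {\em piece} is an admissible surface in $U$ all of whose boundary components are necks.

Admissibility is an open condition. By cutting off motions close to the identity, we therefore obtain two kinds of deformations of a piece:
\begin{enumerate}[\upshape(a)]
\item The triples $\theta$ of its necks can be varied slightly and independently.
\item A flat disk in its interior can be moved by any motion close to the identity, without changing the necks.
\end{enumerate}

Let $E$ be the real vector space with generators $[\theta,\tau]$ and relations
\[
 [\bar\theta,\tau]=-[\theta,\tau],\qquad [\theta,\tau]=0\ \text{ if }\ \overline\BB(x,\tau)\cap K=\emptyset.
\]
For a piece $P$, let $[P]\in E$ be the sum of its necks. Let $\CC$ be the cone of finite linear combinations of the $[P]$ with nonnegative coefficients.

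Each $p\in U$ is the center of a flat disk in a piece that lies in an arbitrarily small ball about $p$: perforate a small sphere, flatten it somewhere, and translate. By (b) and compactness, there are pieces $P_1,\dots,P_N$ with the following property. Each point of $Z\cap K$ lies within distance $s$ of some $P_j$, and is an interior point of a piece with the same necks as $P_j$. Put
\[
 \omega=[P_1]+\dots+[P_N].
\]
Our goal is to prove that
\begin{equation}\label{goal}
 -\omega\in\CC.
\end{equation}

Assume \eqref{goal} for the moment. Then $\sum n_P[P]=0$ for some finite family of pieces that includes the $P_j$ and some real numbers $n_P>0$. This is a homogeneous linear system with integer coefficients, so we may take the $n_P$ to be positive integers. Take $n_P$ copies of each $P$. If $\overline\BB(x,\tau)$ meets $K$, then the types $(\theta,\tau)$ and $(\bar\theta,\tau)$ occur equally often among the necks. Gluing such necks in pairs gives the desired surface $M$.

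To prove \eqref{goal}, consider the subspace
\[
 E_0=\{e\in E:\ \lambda\omega+e\in\CC\text{ and }\lambda\omega-e\in\CC\text{ for some }\lambda\ge0\}.
\]
It contains each $[P_j]$. Call $(p,S)$ {\em available} if some piece $P$ with $[P]\in E_0$ has an interior point $p$ with tangent plane $S$.

{\bf Step 1}: {\em Inserting necks.} Let $(p,S)$ be available. After flattening, the corresponding piece $P$ contains a flat disk about $p$ in $p+S$. By (b) and Corollary~\ref{insertion}, there are a smaller concentric disk $D$ and a neighborhood $\GG$ of the identity motion such that the following holds for all small $\tau$. If $w$ is a unit normal to $S$, if $\gamma\in\GG$, and if the points $z_j\in D$ are more than $4L_0\sigma$ apart, then
\begin{equation}\label{many}
\begin{gathered}
 \text{there is a piece whose necks are those of $P$ and the $(\gamma\theta_j,\tau)$,}\\
 \text{where }\theta_j=(z_j+a_\tau w,S,w).
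\end{gathered}
\end{equation}

In particular, for $\theta$ in a fixed neighborhood of $(p,S,w)$ and for small $\tau$, we can add to $P$ either the single neck $(\theta,\tau)$ or the single neck $(\bar\theta,\tau)$. Hence
\begin{equation}\label{one}
 [P]\pm[\theta,\tau]\in\CC,\qquad\text{and so}\qquad[\theta,\tau]\in E_0.
\end{equation}

Gluing these two pieces along their new necks gives a piece whose class is $2[P]\in E_0$. Take $\theta=(p-\tau v,S,w)$, where $v\in S$ is a unit vector. Then the glued piece passes through $p$ with tangent plane $(S\cap v^\perp)+\RR w$. So we can pass from an available plane at $p$ to any perpendicular hyperplane in an $(m+1)$-space containing it. Since $m+1\ge3$, two such moves reach every hyperplane of that space. Repeating this, we see that $(p,S')$ is available for every $S'$.

Let $O\subset U$ be the set of points at which some plane, and hence every plane, is available. It is open by (b). By \eqref{one} and compactness, all sufficiently small necks centered in a given compact subset of $O$ belong to $E_0$.

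{\bf Step 2}: $O=U$. The set $O$ contains $Z\cap K$ by the choice of the $P_j$. It contains $U\setminus K$, because small pieces away from $K$ have class $0$. Suppose that $O\ne U$. Let $A\subset K$ be the closure of $U\setminus O$, and let $d=\dist(\cdot,A)$.

Let $D\subset U$ be an admissible disk with $\partial D\cap A=\emptyset$, so that $\partial D\subset O$. Double $D$ as in Remark~\ref{double}, with the fold inside $O$. Choose a cutoff $\chi\in[0,1]$ on the double that equals $1$ on the fold and is supported in the part lying in $O$. Perforate, using a load with resultant $-\chi H$. By Step~1 the resulting piece has its class in $E_0$, and it contains $D\setminus O$ in its interior. By the definition of $O$, this forces $D\subset O$. Thus Lemma~\ref{distance} applies, with any constant strictly between $h$ and $k$.

Now $\delta=\min_Zd$ satisfies $0<\delta<s$. Choose $\delta'\in(\delta,s)$, and let $C=Z\cap\{d\le\delta'\}$. The points of $A$ nearest to points of $C$ lie in $U$. A fine mollification $u$ of $e^{-\lambda d}$ attains its maximum over $Z$ at a point of $C$, and there $\trm(\D^2u)>h|\D u|$ by the lemma. This is impossible, since $Z$ is an $(m,h)$ set.

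{\bf Step 3}: $E_0=E$. Let $q$ be any neck. Capping off a short collar of its half-catenoid gives a surface $\Sigma^q\subset U$ whose only boundary component is $q$. Perforate $\Sigma^q$, using a load with resultant $-H$. The new necks belong to $E_0$ by Steps~1 and~2. Hence $\lambda\omega+[q]\in\CC$ for some $\lambda\ge0$. The same applies to the opposite neck, so $[q]\in E_0$.

{\bf Step 4}: {\em A separating functional.} Suppose that \eqref{goal} fails. By Step~3, the function
\[
 e\mapsto\inf\{\lambda\in\RR:\lambda\omega-e\in\CC\}
\]
is then finite and sublinear on $E$. By the Hahn--Banach theorem, it dominates a linear functional $\Phi$. Necessarily
\[
 \Phi\ge0\text{ on }\CC,\qquad\Phi(\omega)=1.
\]

The functional $\Phi$ need not depend measurably on $\theta$, so we regularize it. In what follows, $\theta$ ranges over triples centered in a compact subset of $U$, and $\tau$ is small depending on that subset. By \eqref{one}, $\theta\mapsto\Phi[\theta,\tau]$ is locally bounded. Let $\Phi_\tau$ be its lower semicontinuous envelope, and put
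\[
 \Psi_\tau(\theta)=\tfrac12\big(\Phi_\tau(\theta)-\Phi_\tau(\bar\theta)\big).
\]
This is an odd Borel function. Since $\Phi_\tau(\theta)+\Phi_\tau(\bar\theta)\le0$, we have $\Psi_\tau\ge\Phi_\tau$. If the necks of a piece are $q_1,q_2,\dots$ together with $(\theta_1,\tau),(\theta_2,\tau),\dots$, then (a) implies that
\begin{equation}\label{positive}
 \sum_i\Phi[q_i]+\sum_j\Psi_\tau(\theta_j)\ge0.
\end{equation}

We claim that
\begin{equation}\label{L1}
 \text{$\tau^{1-m}\Psi_\tau$ is locally bounded in $L^1$ as $\tau\to0$,}
\end{equation}
with respect to the invariant measure on $\Theta$. Fix $\theta_0=(p,S,w)$ with $p\in U$. In \eqref{many} we can take at least $c\sigma^{-m}=c\tau^{1-m}$ points $z_j$ in a fixed small neighborhood of $p$, with $c>0$ independent of $\tau$. Given $\gamma\in\GG$, keep only the points for which $\Psi_\tau(\gamma\theta_j)<0$. Then \eqref{positive} gives
\[
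 \sum_j\Psi_\tau^-(\gamma\theta_j)\le\Phi[P].
\]
Integrate this over $\GG$. Since $\theta_j$ is close to $\theta_0$, the image of Haar measure on $\GG$ under $\gamma\mapsto\gamma\theta_j$ dominates a fixed multiple of the invariant measure on a fixed neighborhood of $\theta_0$. So the integral of $\Psi_\tau^-$ over that neighborhood is $O(\tau^{m-1})$. As $\Psi_\tau$ is odd, \eqref{L1} follows.

{\bf Step 5}: $\Phi=0$. Fix a neck $q$. Let $\Sigma^q$ be as in Step~3, and let $\mu^q$ be the measure of its load. For small $\beta>0$, let $U'=N(Z,s-2\beta)\cap B'$, where $B'$ is the ball concentric with $B$ whose radius is smaller by $2\beta$. We may assume that $\Sigma^q\subset U'$ and $\overline{N(K,\beta)}\subset B'$. Let $\rho$ be a smooth probability density supported in the motions that move each point of $B$ by less than $\beta$. For $\theta$ centered in $U'$, put
\[
 Y_\tau(\theta)=\frac1{c_m\tau^{m-1}}\int\rho(\gamma)\,\Psi_\tau(\gamma\theta)\,d\gamma.
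\]
Averaging against $\rho$ is an integral operator on $\Theta$ with a smooth kernel. So by \eqref{L1}, the $Y_\tau$ converge smoothly on compact sets, along some sequence $\tau\to0$, to an odd function $Y$. It vanishes at triples centered outside $\overline{N(K,\beta)}$.

Let $\Sigma\subset U'$ be a closed surface with a load such that $|H+F|<k$. Apply \eqref{positive} to the pieces $\gamma\Sigma_\tau$ and average in $\gamma$. This gives $c_m\tau^{m-1}\sum_{\theta\in Q_\tau}Y_\tau(\theta)\ge0$, and in the limit $\int Y\,d\mu\ge0$. By Proposition~\ref{recover}, $Y=X\cdot w$, where $\Div_SX\ge k|S^\perp X|$. Extend $X$ by zero to $N(Z,s-2\beta)$. Since $Z$ is normally balanced, Proposition~\ref{vanishing} gives $X=0$. Thus $Y=0$.

Finally, the perforated surfaces $\Sigma^q_\tau$ coincide with $\Sigma^q$ in a fixed collar of $q$. So if $\beta$ was chosen small enough, then for all $\gamma\in\spt\rho$ and all small $\tau$ we can use (a) to move the neck $\gamma q$ of $\gamma\Sigma^q_\tau$ back to $q$. Applying \eqref{positive}, averaging, and passing to the limit as before gives
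\[
 \Phi[q]=\Phi[q]+\int Y\,d\mu^q\ge0.
\]
This holds for every neck and for its opposite, so $\Phi=0$. But $\Phi(\omega)=1$. The contradiction proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} for immersed submanifolds]
Apply Theorem~\ref{existence} with compact sets $K_i$ whose interiors exhaust $\Omega$, with $s_i\to0$, and with $k_i\downarrow h$. Let $M_i$ consist of so many copies of the resulting surface that $|M_i|(\BB(z,2s_i))\ge i$ for all $z\in Z\cap K_i$. If $h>0$, dilate $M_i$ by the factor $k_i/h$.
\end{proof}

\section{Embedded and Minimal Submanifolds}\label{embedded-section}

\begin{lemma}\label{embed}
Let $M$ be an admissible surface whose boundary is disjoint from a compact set $K$, and let $\eps>0$. There is an embedded admissible surface $M'\subset N(M,\eps)$ such that $|\partial M'|(K)<\eps$ and such that $|M'|(N(W,\eps))\ge|M|(W)-\eps$ for every open set $W$. If $n>2m$, we can arrange that $\partial M'\cap K=\emptyset$.
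\end{lemma}

\begin{proof}
Perturb $M$ into general position. Its {\em double set} $T$, consisting of the points of $M$ that share their image with another point, is compact. If $n>2m$, then $T$ is empty and we are done. Otherwise $\HH^{2m-n}(T)<\infty$.

Suppose that the double set of a surface has $\HH^{m-1}$ measure less than $\eta$. Cover it by finitely many small balls with $\sum r_j^{m-1}\le C\eta$. By the coarea formula and Sard's theorem, it has a smoothly bounded neighborhood of arbitrarily small area whose boundary has measure at most $C\eta$. Removing that neighborhood, and rounding any corners, leaves an embedded surface. This settles the case $n\ge m+2$.

Let $n=m+1$. We first construct a model. Let $\Pi$ be the union of two hyperplanes through $0$ that meet in a subspace $V$, and let $\eta>0$. We claim that $\Pi$ can be modified in a compact subset of $\BB(0,1)$ so that, in that ball,
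\begin{equation}\label{cost}
 \int|H|\,dA+(\text{boundary measure})+\HH^{m-1}(\text{double set})<\eta.
\end{equation}
Scherk's singly periodic minimal surfaces are embedded and exist for every angle between their ends; see \cite{Kar}. Taking products with $\RR^{m-2}$ and scaling down gives embedded minimal hypersurfaces that converge to $\Pi$ as varifolds, and smoothly away from $V$. Choose $a<1$ close to $1$, and then $t\ll1-a$. Inside $\BB(0,a)$, use such a hypersurface within distance $t/4$ of $V$, and interpolate to $\Pi$ between distances $t/4$ and $t/2$. The resulting discontinuity lies in the $t$-neighborhood of $V\cap\partial\BB(0,a)$. The area in the $2t$-neighborhood of that sphere is $O(t^2)$. So for a suitable $t'\in[t,2t]$, deleting the $t'$-neighborhood creates a smooth boundary of measure $O(t)$. The remaining double points lie in $V\setminus\BB(0,a)$, and $\int|H|$ tends to $0$ with the scale of the Scherk surface. This proves the claim.

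At $\HH^{m-1}$-almost every double point $p$ of $M$, exactly two interior sheets cross transversely. They are the image of such a $\Pi$ under a local diffeomorphism whose differential at $0$ is the identity. Hence for all small $r$ we can transplant the model into $\BB(p,r)$, with the quantity \eqref{cost} there at most $2\eta r^{m-1}$. By Vitali's theorem, finitely many disjoint balls of this kind, of arbitrarily small radii, cover the double points up to measure $\eta$, and $\sum r^{m-1}\le C\HH^{m-1}(T)$. Make the replacement in each ball, and then remove the remaining double set as above. Fix $k_0$ with $\max_M|H|<k_0<k$. We have obtained an embedded surface $\Sigma$, containing all but an arbitrarily small part of the area of $M$, such that
\[
 |\partial\Sigma|(K)+\int_\Sigma(|H|-k_0)^+\,dA\le C\eta,
\]
where $C$ is independent of $\eta$.

It remains to restore admissibility. Extend $\Sigma$ slightly past its boundary to an embedded surface. On the extension, take a load of total mass at most $C\eta$ whose resultant near $\Sigma$ is $-(1-k_0/|H|)^+H$. Carry out the construction of Proposition~\ref{perforation} with $\ell$ large and fixed, keeping the marked points at distance at least $b\sigma$ from $\partial\Sigma$. Let $M'$ be the part of the result that corresponds to $\Sigma$.

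The estimate \eqref{newH} is pointwise, so $M'$ is admissible. Its boundary consists of a ${\rm C}^1$-small perturbation of $\partial\Sigma$ and of necks of total measure at most $C\eta$. The holes have total area $o(1)$. Points are moved by $o(\sigma)$, and the new map is injective on balls of radius $b\sigma/10$, so $M'$ is embedded. Taking $\eta$ and $\tau$ small completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
To obtain embedded $M_i$, apply Lemma~\ref{embed} with $K=K_i$ and $\eps=s_i$ to the surfaces of Section~\ref{smooth-section}, before dilating.

Suppose that $h=0$, so that $|H|<k_i$ on $M_i$ and $k_i\to0$. Extend $M_i$ slightly past its boundary. For $p$ in the extension and a short normal vector $\xi$ at $p$, put
\[
 \phi_i(p+\xi)=\tfrac1m\,\chi(p)\,\zeta(|\xi|/\delta)\;\xi\cdot H(p).
\]
Here $\chi$ is a cutoff equal to $1$ on $M_i$, and $\zeta$ is a fixed cutoff equal to $1$ near $0$. Extend $\phi_i$ by zero. If $\delta$ is small, then $\|\phi_i\|_{{\rm C}^1}\le Ck_i$, with $C$ independent of $i$. Let $g_i$ be $e^{2\phi_i}$ times the Euclidean metric. The mean curvature of $M_i$ with respect to $g_i$ is $e^{-2\phi_i}\big(H-m(\nabla\phi_i)^\perp\big)=0$.
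\end{proof}

\section{An $(m,0)$ Set That Is Not a Blow-up Set}\label{example-section}

Let $0\le t<1$. Start with the boundary of the square in $\RR^2$ with vertices $(\pm1,\pm1)$. Attach the ray from $(1,-1)$ in the direction $(1,-t)$, and the three images of that ray under rotation by multiples of $\pi/2$. Call the resulting pinwheel $W_t$, and let
\[
 Z_t=W_t\times\RR^{m-1}\times\{0\}\subset\RR^n.
\]

\begin{theorem}
For $0\le t<1$:
\begin{enumerate}[\upshape(1)]
\item $Z_t$ is an $(m,0)$ set.
\item $Z_t$ is a balanced $(m,h)$ set if and only if $t\ge e^{-2h}$.
\item If $m\ge2$, then $Z_t$ is not a normally balanced $(m,h)$ set for any $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put weights on the eight faces of $Z_t$, and traverse the square counterclockwise. Suppose that the side arriving at a corner has weight $a$ there. The three weighted conormals at the corner cancel exactly when
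\begin{equation}\label{corner}
 \text{the departing side has weight $ta$ and the ray has weight $a\sqrt{1+t^2}$.}
\end{equation}

For $t>0$, it follows that $Z_t$ is locally the support of a stationary varifold. Being an $(m,0)$ set is a local property, so (1) holds for $t>0$. It holds for $t=0$ because limits of $(m,0)$ sets are $(m,0)$ sets \cite[Theorem 3.1]{W16}.

If $t\ge e^{-2h}$, let the weight increase exponentially from $t$ to $1$ along each side, and give the rays the constant weight $\sqrt{1+t^2}$. This varifold has no generalized boundary, and $|H|\le\frac12\log(1/t)\le h$. So $Z_t$ is balanced, by Corollary~\ref{support}.

Conversely, suppose that $Z_t$ is balanced, or that $m\ge2$ and $Z_t$ is normally balanced. Let $M_i$ be given by Theorem~\ref{B} or by Theorem~\ref{C}, respectively. Choose a small ball about an interior point of each face. Let $V_i$ be $M_i$ divided by its mass in the union of the eight balls. By Theorem~\ref{main}, the blow-up set of the $V_i$ is an $(m,h)$ set. It lies in $Z_t$ and omits a point of each open face.

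White's Constancy Theorem \cite[Theorem 4.1 and Corollary 4.2]{W16} says that an $(m,h)$ set is empty if it is a proper subset of a connected, properly embedded $m$-manifold, or if it lies in a submanifold of dimension $m-1$. Apply this first to the open faces and then to the edges. We conclude that the $V_i$ have locally bounded mass. So a subsequence converges to a nonzero varifold $V$, supported in $Z_t$, such that
\begin{equation}\label{limitV}
 \Big|\int\Div_SX\,dV\Big|\le h\int|X|_S\,dV
\end{equation}
for all compactly supported $X$.

By the monotonicity formula \cite[\S40]{Si}, $V$ has no mass on the edges. Near an open face, test \eqref{limitV} with a cutoff times the normal displacement from the face. This shows that the planes of $V$ are parallel to the face. Testing with tangential fields then shows that $|V|=\vartheta\,\HH^m$ on the face, where $|\nabla\vartheta|\le h\vartheta$ in the balanced case and $\nabla\vartheta=0$ in the normally balanced case. Since \eqref{limitV} allows no first variation on the edges, the boundary values of $\vartheta$ satisfy \eqref{corner}.

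Fix a point of $\RR^{m-1}$, and let $a_j$, $j\in\mathbf Z/4$, be the weights with which the sides arrive at the four corners over that point. In the balanced case, $a_{j+1}\le te^{2h}a_j$. In the normally balanced case, $a_{j+1}=ta_j$. If all the $a_j$ were $0$, then $\vartheta$ would vanish on every face, contrary to $V\ne0$. So $te^{2h}\ge1$ in the first case, and the second case cannot occur.
\end{proof}

In particular, $Z_0$ is an $(m,0)$ set that is not the blow-up set of any sequence satisfying \eqref{hyp}, whatever the value of $h$. For $0<t<e^{-2h}$, the set $Z_t$ is a blow-up set near each of its points but not globally. Thus a characterization of blow-up sets has to be nonlocal, as Definition~\ref{balanced} is.

\end{document}
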